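\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tE}{\widetilde{\E}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Sine}{\mathrm{Sine}_\beta}

\begin{document}

\title[Repulsive particles and the Pr\'ekopa--Leindler inequality]{Bulk Universality for Repulsive Particle Systems\\ via the Pr\'ekopa--Leindler Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venker proved that adding a smooth pair interaction to a sufficiently convex $\beta$-ensemble leaves its averaged bulk correlations unchanged. We give a short proof which compares the particle system directly with the Gaussian $\beta$-ensemble, by one application of the Pr\'ekopa--Leindler inequality. It uses neither the local relaxation flow nor any result on the fluctuations of non-Gaussian ensembles. It also gives an explicit convexity threshold and does not require analyticity.
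\end{abstract}

\maketitle

\section{Introduction and Main Results}

The local statistics of random eigenvalues are largely determined by the order $\beta$ to which their joint density vanishes when two of them meet. The standard example is the $\beta$-ensemble $P_{N,Q,\beta}$ with external field $Q$, whose density on $\R^N$ is proportional to $\prod_{i<j}|x_i-x_j|^\beta e^{-N\sum_j Q(x_j)}$. For the Gaussian field $G(t):=t^2$, Valk\'o and Vir\'ag \cite{VV} identified the bulk scaling limit, the $\Sine$ process. Bourgade, Erd\H{o}s and Yau \cite{BEY1} showed that convex analytic fields give the same averaged correlations.

G\"otze and Venker \cite{GV} asked whether the interaction may also be changed at positive distances. They introduced the ensembles
\begin{align}\label{model}
P^h_{N,Q,\beta}(x):=\frac{1}{Z^h_{N,Q,\beta}}\prod_{i<j}|x_i-x_j|^\beta\exp\Big\{-N\sum_{j=1}^NQ(x_j)-\sum_{i<j}h(x_i-x_j)\Big\}
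\end{align}
and proved bulk universality for $\beta=2$. The case of general $\beta>0$ is the main theorem of Venker \cite{Ven}. The purpose of this note is to give a simpler proof of it.

We write $\rho^{h,k}_{N,Q,\beta}$ and $\rho^k_{N,Q,\beta}$ for the $k$-th correlation functions, that is, the $k$-dimensional marginal densities of $P^h_{N,Q,\beta}$ and $P_{N,Q,\beta}$. Measures and their densities are denoted by the same symbol. The semicircle law belonging to $G$ is $\sigma(t):=\frac{2}{\pi\beta}\sqrt{(\beta-t^2)_+}$. Finally, put
\begin{align*}
\alpha_Q:=\inf_{t\in\R}Q''(t),\qquad \alpha^h:=\sup_{t\in\R}\,(-h''(t)).
\end{align*}
For a Schwartz function $h$ we have $0\le\alpha^h<\infty$. The first theorem provides the density that sets the local scale.

\begin{thrm}\label{global}
Let $\beta>0$, let $h$ be an even Schwartz function, and let $Q\in C^\infty(\R)$ satisfy $\alpha_Q>\alpha^h$. Then $\rho^{h,1}_{N,Q,\beta}$ converges weakly, as $N\to\infty$, to a probability measure $\mu=\mu^h_{Q,\beta}$. The support of $\mu$ is a compact interval, and $\mu$ has a continuous density which is positive in the interior of this interval.
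\end{thrm}

The second theorem is the universality statement.

\begin{thrm}\label{local}
Let $\beta,h,Q$ and $\mu$ be as in Theorem \ref{global}. Let $0<\xi<1$ and $s_N:=N^{-1+\xi}$. Let $a$ and $a'$ be interior points of the supports of $\mu$ and $\sigma$, respectively. Then for every $k\ge1$ and every smooth, compactly supported $f:\R^k\to\R$,
\begin{align*}
\lim_{N\to\infty}\int f(t)\bigg[&\int_{a-s_N}^{a+s_N}\frac{1}{\mu(a)^k}\rho^{h,k}_{N,Q,\beta}\Big(u+\frac{t_1}{N\mu(a)},\dots,u+\frac{t_k}{N\mu(a)}\Big)\frac{du}{2s_N}\\
-&\int_{a'-s_N}^{a'+s_N}\frac{1}{\sigma(a')^k}\rho^{k}_{N,G,\beta}\Big(u+\frac{t_1}{N\sigma(a')},\dots,u+\frac{t_k}{N\sigma(a')}\Big)\frac{du}{2s_N}\bigg]dt=0.
\end{align*}
\end{thrm}

\begin{remark*}\leavevmode
\begin{itemize}
\item These statements contain Theorems 1 and 2 of \cite{Ven}. There $h$ and $Q$ are also real analytic, $Q$ is even and $\xi\le1/2$. The threshold for $\alpha_Q$ is given there as $\sup(-h'')$ for positive semi-definite $h$, and is otherwise unspecified.
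\item We show that each of the two terms converges to the integral of $f$ against the $k$-th correlation measure of $\Sine$.
\item The case $h=0$ is not assumed, so the convex case of bulk universality for $\beta$-ensembles \cite{BEY1} is reproved along the way. As in \cite{Ven}, the average over $u$ is essential to the argument.
\end{itemize}
\end{remark*}

The proof in \cite{Ven} compares \eqref{model} with a non-Gaussian $\beta$-ensemble, found in \cite{GV} by a fixed point argument. Exponential moments of the logarithm of the density ratio are controlled by Fourier analysis and estimates for linear statistics. This leads to a bound on a Dirichlet form, which the local relaxation flow of Erd\H{o}s, Schlein and Yau \cite{ESY} turns into a comparison of gap statistics. One then passes from gaps to correlation functions and concludes with the universality theorem of \cite{BEY1}.

None of these results is used here. We map the Gaussian ensemble so that its limiting density becomes $\mu$, and compare the two Hamiltonians by a Taylor expansion at one point. The Pr\'ekopa--Leindler inequality then shows that a typical configuration of \eqref{model} is close to any not too small set of typical transported Gaussian configurations. Closeness is measured by a cost which controls the relative change of all gaps, and the rest is deterministic. Besides this inequality and classical facts on equilibrium measures, we quote three results on the \emph{Gaussian} ensemble. They are stated in Proposition \ref{gauss}.

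Several ingredients come from earlier work. The self-consistent field $Q+h*\mu$ appears in \cite{GV}; for the variational description of $\mu$, compare \cite{BPS}. The change of variables is due to Shcherbina \cite{Shc} and to Bekerman, Figalli and Guionnet \cite{BFG}; see \cite{FG} for mean-field interactions. These papers go on to linearize the remaining density ratio or to remove it by correcting the map, whereas crude bounds on it suffice for us. The strong convexity of the logarithmic energy in the gap variables underlies \cite{ESY} and the displacement convexity argument of Erbar, Huesmann and Lebl\'e \cite{EHL}. Deriving concentration from the Pr\'ekopa--Leindler inequality goes back to Maurey \cite{Mau} and Bobkov and Ledoux \cite{BL}. The closest use of it that we know is by Johnston \cite{Joh}, who combines it with the convexity of the logarithmic energy to bound the upper tail of a single gap. A different route to universality, through loop equations, is developed by Bourgade and Huang \cite{BH}.

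Section 2 constructs the reference ensemble. Theorem \ref{local} is proved in Section 3, and Theorem \ref{global} is deduced in Section 4. Throughout, $N$ is large and $|\cdot|$ is the Euclidean norm. The constants $c,C>0$ may depend on all fixed data, but not on $N$.

\section{The associated reference ensemble}

We first recall some potential theory. For a continuous $V$ with $V(t)/\log|t|\to\infty$ as $|t|\to\infty$, the functional
\begin{align*}
I_V(\nu):=\int V\,d\nu-\frac\beta2\iint\log|s-t|\,d\nu(s)\,d\nu(t)
\end{align*}
on probability measures is convex, has weakly compact sublevel sets and has a unique minimizer \cite[Lemma 2.6.2]{AGZ}. If $V$ is smooth and $\alpha_V>0$, the support of the minimizer $\nu$ is an interval $[a_-,a_+]$, and on this interval
\begin{gather}
V(t)-\beta\int\log|t-s|\,d\nu(s)\ \text{ is constant},\label{EL}\\
\nu(t)=S(t)\sqrt{(t-a_-)(a_+-t)},\label{density}
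\end{gather}
where
\begin{align*}
S(t):=\frac1{\beta\pi^2}\int_{a_-}^{a_+}\frac{V'(t)-V'(s)}{t-s}\,\frac{ds}{\sqrt{(s-a_-)(a_+-s)}};
\end{align*}
see \cite[Chapter IV]{ST} or \cite[Chapter 11]{PS}. In particular, $S$ is smooth and positive. For $V=G$ the minimizer is $\sigma$.

Now \emph{define} $\mu$ as a minimizer of
\begin{align*}
J(\nu):=I_Q(\nu)+\frac12\iint h(s-t)\,d\nu(s)\,d\nu(t).
\end{align*}
One exists because the last term is bounded and weakly continuous. Section 4 will show that $\mu$ is the limit in Theorem \ref{global}. Put $V:=Q+h*\mu$. For any probability measure $\nu$ and $\theta\downarrow0$, the convexity of $I_V$ gives
\begin{align*}
0\le J\big((1-\theta)\mu+\theta\nu\big)-J(\mu)\le\theta\big(I_V(\nu)-I_V(\mu)\big)+O(\theta^2).
\end{align*}
Hence $\mu$ minimizes $I_V$. Since $V$ is smooth and $\alpha_V\ge\alpha_Q-\alpha^h>0$, the measure $\mu$ satisfies \eqref{EL} and \eqref{density}. From now on $[a_-,a_+]$ is its support.

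Let $\Phi_\mu,\Phi_\sigma$ be the distribution functions of $\mu,\sigma$. The map $\eta:=\Phi_\sigma^{-1}\circ\Phi_\mu$ on $[a_-,a_+]$ sends $\mu$ to $\sigma$. It is smooth with positive derivative, including at the endpoints. Indeed, by \eqref{density}, near $a_-$ the function $\Phi_\mu(t)$ is $(t-a_-)^{3/2}$ times a smooth positive function. So $\Phi_\mu^{2/3}$ is smooth with positive derivative there, and the same is true of $\Phi_\sigma^{2/3}$ at $-\sqrt\beta$. At the right endpoints, use $1-\Phi_\mu$ and $1-\Phi_\sigma$. We extend $\eta$ to a smooth function on $\R$ with $\eta'>0$ everywhere and $\eta'=1$ outside a compact set.

All configurations will be ordered, so we work on the convex set $W:=\{x\in\R^N:x_1<\dots<x_N\}$. Let $P$ be the law of the ordered particles of \eqref{model}. Let $\lambda\in W$ be the ordered particles of $P_{N,G,\beta}$. The \emph{reference ensemble} $\tP$ is the law of $(\eta^{-1}(\lambda_1),\dots,\eta^{-1}(\lambda_N))$. The corresponding expectations are $\E$ and $\tE$. The densities of $P$ and $\tP$ on $W$ are proportional to $e^{-H}$ and $e^{-\tH}$, where
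\begin{align*}
H(x)&:=N\sum_iQ(x_i)+\sum_{i<j}\big(h(x_i-x_j)-\beta\log(x_j-x_i)\big)+\text{const},\\
\tH(x)&:=N\sum_i\eta(x_i)^2-\beta\sum_{i<j}\log\big(\eta(x_j)-\eta(x_i)\big)-\sum_i\log\eta'(x_i)+\text{const}.
\end{align*}
Let $\gamma\in W$ be the vector of quantiles $\gamma_i:=\Phi_\mu^{-1}(i/N)\in[a_-,a_+]$, and set $U:=H-\tH$. We choose the two constants so that
\begin{align*}
\int_We^{-\tH}=1\qquad\text{and}\qquad U(\gamma)=0.
\end{align*}

\begin{lemma}\label{taylor}
For all $z\in W$ we have $U(z)\ge-C(1+N|z-\gamma|^2)$. If $|z-\gamma|\le1$, then also $U(z)\le C(1+N|z-\gamma|^2)$.
\end{lemma}

\begin{proof}
The logarithmic singularities cancel in $U$. Up to a constant,
\begin{align*}
U(z)=N\sum_i(Q-\eta^2)(z_i)+\sum_{i<j}w(z_i,z_j)+\sum_i\log\eta'(z_i),
\end{align*}
where
\begin{align*}
w(t,s):=h(t-s)+\beta\log\frac{\eta(t)-\eta(s)}{t-s}=h(t-s)+\beta\log\int_0^1\eta'(s+u(t-s))\,du.
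\end{align*}
The function $w$ is symmetric. The first and second derivatives of $w$ and of $\log\eta'$ are bounded, and so is $(\eta^2)''$. Therefore $\nabla^2U(z)$ is $N\operatorname{diag}(Q''(z_i))$ plus a symmetric matrix whose absolute row sums are $O(N)$. It follows that $\nabla^2U\ge-CN$ everywhere, and that $\nabla^2U(z)\le CN$ for $|z-\gamma|\le1$.

Subtract \eqref{EL} for $\sigma$, evaluated at $\eta(t)$, from \eqref{EL} for $\mu$. This shows that $(Q-\eta^2)(t)+\int w(t,s)\,d\mu(s)$ is constant on $[a_-,a_+]$. Differentiating, we obtain
\begin{align*}
\partial_iU(\gamma)=\sum_{j=1}^N\partial_1w(\gamma_i,\gamma_j)-N\int\partial_1w(\gamma_i,s)\,d\mu(s)+O(1)=O(1).
\end{align*}
The last step uses that $|\sum_jg(\gamma_j)-N\int g\,d\mu|\le(a_+-a_-)\|g'\|_\infty$ for any $g\in C^1$. Thus $|\nabla U(\gamma)|\le C\sqrt N$, and Taylor's formula at $\gamma$ gives both claims.
\end{proof}

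\section{Proof of Theorem \ref{local}}

We begin with the results that we quote. The first is the Pr\'ekopa--Leindler inequality; see \cite{Gar}.

\begin{prop}\label{PL}
Let $0<\theta<1$, and let $g,g_0,g_1:\R^N\to[0,\infty)$ be measurable with $g((1-\theta)y+\theta x)\ge g_0(y)^{1-\theta}g_1(x)^\theta$ for all $x,y$. Then $\int g\ge(\int g_0)^{1-\theta}(\int g_1)^\theta$.
\end{prop}

The others concern the ordered Gaussian particles $\lambda$. Note that $\eta(\gamma_i)$ is the $i/N$-quantile of $\sigma$.

\begin{prop}\label{gauss}
Let $\beta>0$, and let $b_N$ converge to a point of $(-\sqrt\beta,\sqrt\beta)$. Let $\Xi_N$ be the point process with points $N\sigma(b_N)(\lambda_i-b_N)$.
\begin{itemize}
\item[(a)] For all $\varepsilon,q>0$, with probability $1-O(N^{-q})$,
\begin{align*}
|\lambda_i-\eta(\gamma_i)|\le N^{-2/3+\varepsilon}\min(i,N+1-i)^{-1/3}\quad\text{for all }i.
\end{align*}
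\item[(b)] $\Xi_N$ converges in law, for the vague topology, to the $\Sine$ process of unit intensity.
\item[(c)] For all $R,q>0$, the $q$-th moment of $\Xi_N([-R,R])$ is bounded in $N$.
\end{itemize}
\end{prop}

Part (a) is \cite[Theorem 2.4]{BEY2} for the quadratic field, and (b) is \cite[Theorem 1]{VV}. Part (c) follows from \cite[Theorem 1.1]{BMP} for the quadratic field. That theorem bounds all moments of $N^{-1}\sum_i(\lambda_i-z)^{-1}$ at $z=b+\sqrt{-1}/N$, uniformly in $N$ and in $b$ in the bulk. Twice the imaginary part of this quantity is at least $\#\{i:|\lambda_i-b|\le1/N\}$.

Fix $a,\xi,k,f$ as in the theorem, and fix $\delta>0$ with $3\delta<\Phi_\mu(a)<1-3\delta$. Set
\begin{align*}
L:=Ns_N=N^\xi,\qquad M:=N^{\xi/(8k+4)}.
\end{align*}
By \eqref{density}, $\gamma_j-\gamma_i$ is comparable to $(j-i)/N$ for $\delta N\le i<j\le(1-\delta)N$. Define the set of \emph{regular} configurations
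\begin{align*}
\cR:=\Big\{y\in W:\ N|y-\gamma|^2\le M^2,\ \ |y_i-\gamma_i|\le \frac MN\ \text{ for }\delta N\le i\le(1-\delta)N\Big\}.
\end{align*}
Since $\eta^{-1}$ is Lipschitz and $\sum_{i\le N}i^{-2/3}\le3N^{1/3}$, Proposition \ref{gauss}(a) with $N^\varepsilon=M^{1/2}$ gives
\begin{align}\label{regular}
\tP(\cR)=1-O(N^{-q})\quad\text{for every }q>0.
\end{align}
For $x,y\in W$ we write $v:=x-y$ and define the cost
\begin{align*}
D(x,y):=N|v|^2+\sum_{i<j}r_{ij}^2,\qquad r_{ij}=r_{ji}:=\frac{|v_j-v_i|}{|x_j-x_i|+|y_j-y_i|}.
\end{align*}
Thus $r_{ij}$ is the relative change of the distance between particles $i$ and $j$. The following proposition is the only step that involves the measure $P$ in an essential way.

\begin{prop}\label{key}
For $N$ large, the following holds for every Borel set $\cA\subset\cR$ with $\tP(\cA)\ge e^{-M^2}$. With $P$-probability at least $1-e^{-M^2}$, the configuration $x$ satisfies $D(x,y)\le M^3$ for some $y\in\cA$.
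\end{prop}

\begin{remark*}[On the method]
The window $[a-s_N,a+s_N]$ contains about $L$ particles, and $L$ is much larger than $M^3$. A cost of $M^3$ can therefore change only a small fraction of the gaps in the window appreciably. The freedom to choose $\cA$ will let us transfer both upper and lower bounds from $\tP$ to $P$.
\end{remark*}

\begin{proof}[Proof of Proposition \ref{key}]
Let $x\in W$, $y\in\cA$ and $z:=y+\theta v$ with $0\le\theta\le1$. Put $\kappa:=\min(\alpha_Q-\alpha^h,\beta)$. We have $\sum_{i<j}(v_j-v_i)^2\le N|v|^2$ and $|z_j-z_i|\le|x_j-x_i|+|y_j-y_i|$. Hence
\begin{align*}
\frac{d^2}{d\theta^2}H(z)=N\sum_iQ''(z_i)v_i^2+\sum_{i<j}\Big(h''(z_i-z_j)+\frac{\beta}{(z_j-z_i)^2}\Big)(v_j-v_i)^2\ge\kappa D(x,y),
\end{align*}
and consequently
\begin{align*}
H(z)\le(1-\theta)H(y)+\theta H(x)-\frac\kappa2\theta(1-\theta)D(x,y).
\end{align*}
Since $y\in\cR$, Lemma \ref{taylor} gives a constant $C_0$, independent of $\theta$, such that
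\begin{align*}
U(y)\le C_0M^2,\qquad -U(z)\le C_0M^2+C_0\theta^2D(x,y).
\end{align*}
Now fix $\theta\in(0,1/2]$ with $C_0\theta\le\kappa/8$. Let $d(x):=\inf_{y\in\cA}D(x,y)$, which is upper semicontinuous and hence measurable. The last two displays and $\tH=H-U$ yield
\begin{align*}
\tH(z)\le(1-\theta)\tH(y)+\theta\Big(H(x)-\frac\kappa8d(x)\Big)+2C_0M^2.
\end{align*}
So Proposition \ref{PL} applies to
\begin{align*}
g=e^{-\tH+2C_0M^2}\mathbf 1_W,\qquad g_0=e^{-\tH}\mathbf 1_{\cA},\qquad g_1=e^{-H+\kappa d/8}\mathbf 1_W.
\end{align*}
As $\int g=e^{2C_0M^2}$ and $\int g_0\ge e^{-M^2}$, it gives $\int_We^{-H+\kappa d/8}\le e^{CM^2}$. On the other hand,
\begin{align*}
\int_We^{-H}\ge\int_{\cA}e^{-\tH-U}\ge e^{-(C_0+1)M^2}.
\end{align*}
Therefore $\E e^{\kappa d/8}\le e^{CM^2}$, and $P(d\ge M^3)\le e^{CM^2-\kappa M^3/8}\le e^{-M^2}$.
\end{proof}

The next two lemmas are deterministic. The first shows that a small cost prevents bulk particles from moving far. It is a discrete version of the familiar fact that the $H^{1/2}$ norm controls the supremum up to a logarithm.

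\begin{lemma}\label{chain}
Let $x\in W$, $y\in\cR$ and $D(x,y)\le M^3$. Then $|x_p-\gamma_p|\le CM^2/N$ for $2\delta N\le p\le(1-2\delta)N$.
\end{lemma}

\begin{proof}
Starting at $p$ and going to the right, take consecutive blocks of indices $B_0,\dots,B_n$ with $|B_l|=2^l\lceil M^2\rceil$. Here $n\le C\log N$ is maximal subject to $2|B_n|\le\delta N$. All blocks lie in $[\delta N,(1-\delta)N]$, and $|B_n|\ge\delta N/4$. If the indices $i_l\in B_l$ are chosen independently and uniformly, then
\begin{align*}
N|B_n|\,v_{i_n}^2+\sum_{l<n}|B_l||B_{l+1}|\,r_{i_li_{l+1}}^2
\end{align*}
has mean at most $D(x,y)$. Fix a choice for which it is at most $M^3$. Then
\begin{align*}
|v_{i_n}|\le CM^{3/2}/N,\qquad r_{i_li_{l+1}}\le M^{3/2}/|B_l|\le1/2.
\end{align*}
For any $i\ne j$ we have $|v_j-v_i|\le r_{ij}(2|y_j-y_i|+|v_j-v_i|)$. So $r_{ij}\le1/2$ implies $|v_j-v_i|\le4r_{ij}|y_j-y_i|$. Since $y\in\cR$, we have $|y_{i_{l+1}}-y_{i_l}|\le C|B_l|/N$, and thus $|v_{i_{l+1}}-v_{i_l}|\le CM^{3/2}/N$. Summing over $l$ gives $|v_{i_0}|\le CM^{3/2}(\log N)/N\le M^2/N$. Hence
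\begin{align*}
x_p\le x_{i_0}\le y_{i_0}+M^2/N\le\gamma_p+CM^2/N.
\end{align*}
Blocks going to the left give the lower bound.
\end{proof}

We now introduce the statistic appearing in the theorem. Let
\begin{align*}
F(t):=\int_{a-s_N}^{a+s_N}f\big(N\mu(a)(t_1-u),\dots,N\mu(a)(t_k-u)\big)\frac{du}{2s_N},\qquad X(x):=\sum_{\bi}F(x_{\bi}).
\end{align*}
Here $\bi=(i_1,\dots,i_k)$ runs over the $k$-tuples of distinct indices, and $x_\bi:=(x_{i_1},\dots,x_{i_k})$. By a change of variables, the first term in Theorem \ref{local}, integrated against $f$, equals
\begin{align}\label{term}
\frac{N^k(N-k)!}{N!}\,\E X=(1+o(1))\,\E X.
\end{align}

\begin{lemma}\label{stable}
Let $x\in W$, $y\in\cR$ and $D(x,y)\le M^3$. Then $|X(x)-X(y)|\le CN^{-\xi/4}$.
\end{lemma}

\begin{proof}
The integrand defining $F$ vanishes unless $|t_l-u|\le C/N$ for all $l$. This has three consequences.
\begin{itemize}
\item[(i)] $|F|\le C/L$.
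\item[(ii)] $F(t)=0$ unless $|t_1-a|\le s_N+C/N$ and $|t_l-t_1|\le C/N$ for all $l$.
\item[(iii)] If $|t_1-a|\le s_N-C/N$, the integral may be extended to $\R$. On this region $F$ is therefore a function of $(t_2-t_1,\dots,t_k-t_1)$ alone, with Lipschitz constant at most $CN/L$.
\end{itemize}
By Lemma \ref{chain}, both $x_i$ and $y_i$ are within $CM^2/N$ of $\gamma_i$ for $2\delta N\le i\le(1-2\delta)N$. By monotonicity, all other particles are at distance at least $c$ from $a$. Consider the tuples $\bi$ with $F(x_\bi)\ne0$ or $F(y_\bi)\ne0$. By (ii), their indices lie in the above range and satisfy
\begin{align*}
|\gamma_{i_1}-a|\le s_N+CM^2/N,\qquad|i_l-i_1|\le CM^2\quad\text{for all }l.
\end{align*}

Let $C_1$ be a large constant. At most $CM^{2k}$ of these tuples have $|\gamma_{i_1}-a|>s_N-C_1M^2/N$. By (i), they contribute at most $CM^{2k}/L$ to $|X(x)-X(y)|$.

For each remaining tuple, (iii) applies to both $x_\bi$ and $y_\bi$, so
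\begin{align*}
|F(x_\bi)-F(y_\bi)|\le\frac{CN}{L}\sum_{l=2}^k|v_{i_l}-v_{i_1}|\le\frac{CM^2}{L}\sum_{l=2}^kr_{i_1i_l}.
\end{align*}
This vanishes for $k=1$. For $k\ge2$, at most $CLM^2$ pairs $(i_1,i_l)$ occur, each in at most $CM^{2(k-2)}$ tuples. By the Cauchy--Schwarz inequality, the total contribution is at most
\begin{align*}
\frac{CM^{2k-2}}{L}\,(LM^2)^{1/2}\,D(x,y)^{1/2}\le CM^{2k+1/2}L^{-1/2}.
\end{align*}
Both contributions are bounded by $CM^{2k+1}L^{-1/2}=CN^{-\xi/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We first compare $\E X$ with $\tE X$. Since $|X|\le\|f\|_\infty N^k$, Markov's inequality for $X+\|f\|_\infty N^k$ gives $\tP(X\le\tE X+1/N)\ge cN^{-k-1}$. By \eqref{regular}, the set
\begin{align*}
\cA:=\{y\in\cR:\ X(y)\le\tE X+1/N\}
\end{align*}
therefore has $\tP(\cA)\ge cN^{-k-1}\ge e^{-M^2}$. By Proposition \ref{key} and Lemma \ref{stable}, we have $X\le\tE X+CN^{-\xi/4}$ with $P$-probability at least $1-e^{-M^2}$. The exceptional event contributes at most $CN^ke^{-M^2}$ to the expectation, so $\E X\le\tE X+CN^{-\xi/4}$. The same argument applies to $-f$, and hence
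\begin{align}\label{compare}
|\E X-\tE X|\le CN^{-\xi/4}.
\end{align}

It remains to find the limit of $\tE X$. For a point configuration $\Xi$, let $\Sigma_f(\Xi)$ be the sum of $f$ over all $k$-tuples of its points with distinct labels. Let $\Lambda(f)$ be the mean of $\Sigma_f(\Sine)$. Take any sequence $u_N\to a$, and define $\Xi_N$ as in Proposition \ref{gauss} with $b_N:=\eta(u_N)$. The rescaled reference particles $N\mu(a)(\eta^{-1}(\lambda_i)-u_N)$ are the images of the points of $\Xi_N$ under
\begin{align*}
\psi_N(t):=N\mu(a)\Big(\eta^{-1}\Big(b_N+\frac{t}{N\sigma(b_N)}\Big)-u_N\Big).
\end{align*}
We have $\psi_N(0)=0$ and $\psi_N'\ge c$. Moreover, $\psi_N'\to1$ locally uniformly, because $\mu(a)=\sigma(\eta(a))\eta'(a)$. So the functions $f_N(t):=f(\psi_N(t_1),\dots,\psi_N(t_k))$ converge uniformly to $f$ and are supported in a fixed cube.

By Proposition \ref{gauss}(c), $\Sigma_{f_N}(\Xi_N)-\Sigma_f(\Xi_N)\to0$ in $L^1$, and $\Sigma_f(\Xi_N)$ is bounded in $L^2$. As $\Sigma_f$ is vaguely continuous, Proposition \ref{gauss}(b) now shows that the mean of $\Sigma_{f_N}(\Xi_N)$ converges to $\Lambda(f)$. The sequence $u_N$ was arbitrary, so
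\begin{align*}
\tE\sum_\bi f\big(N\mu(a)(y_{i_1}-u),\dots,N\mu(a)(y_{i_k}-u)\big)\longrightarrow\Lambda(f)
\end{align*}
uniformly in $|u-a|\le s_N$. Averaging over $u$ gives $\tE X\to\Lambda(f)$.

By \eqref{term} and \eqref{compare}, the first term in the theorem converges to $\Lambda(f)$. The second term is the special case $h=0$, $Q=G$, $a=a'$ of the first, so it has the same limit.
\end{proof}

\section{Proof of Theorem \ref{global}}

\begin{proof}[Proof of Theorem \ref{global}]
The measure $\mu$ of Section 2 has the stated properties by \eqref{density}. Use the notation of Section 3 with $k=1$, $\xi=1/2$ and any $a\in(a_-,a_+)$. Proposition \ref{key} with $\cA=\cR$ shows that $N|x-\gamma|^2\le CM^3$ with $P$-probability tending to one. On this event, for any bounded $g\in C^1(\R)$ with bounded derivative,
\begin{align*}
\Big|\frac1N\sum_ig(x_i)-\int g\,d\mu\Big|\le\frac{C|x-\gamma|}{\sqrt N}+\frac CN\le\frac{CM^{3/2}}{N}\longrightarrow0.
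\end{align*}
Taking expectations gives $\int g(t)\rho^{h,1}_{N,Q,\beta}(t)\,dt\to\int g\,d\mu$. Such test functions determine weak convergence, so $\rho^{h,1}_{N,Q,\beta}$ converges weakly to $\mu$.
\end{proof}

\end{document}
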